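\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{ghs}{Theorem (Gy\H{o}ry--Hajdu--S\'ark\"ozy)}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}

\title[Indecomposability of very smooth numbers]{A short elementary proof that the very smooth numbers are indecomposable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\F_y$ be the set of positive integers $n$ with no prime factor exceeding $y(n)$. Gy\H{o}ry, Hajdu and S\'ark\"ozy showed that if $y$ increases to infinity and $y(n)<2^{-32}\log n$ for large $n$, then $\F_y$ is not asymptotically a sumset and $\F_y+1$ is not asymptotically a product set. Their proof uses the Beukers--Schlickewei bound for $S$-unit equations, de Bruijn's estimate for smooth numbers and the prime number theorem. We prove both statements together in about a page, using only unique factorization and the inequality $\prod_{p\le z}p\le 4^z$. The proof gives the constant $1/6$ in place of $2^{-32}$. With the prime number theorem it gives every constant below $1$.
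\end{abstract}

\maketitle

\section{Introduction}

Write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. For sets of integers, $X\sim Y$ means that $X$ and $Y$ differ in finitely many elements. A set $X$ is \emph{totally a-primitive} if there are no $A,B\subset\N_0$ with $|A|,|B|\ge2$ and $A+B\sim X$. It is \emph{totally m-primitive} if there are no $A,B\subset\N$ with $|A|,|B|\ge2$ and $A\cdot B\sim X$. A positive integer is \emph{$z$-smooth} if it has no prime factor exceeding $z$. For a non-decreasing function $y\colon\N\to(0,\infty)$, put
\[
\F_y=\{n\in\N:\ n\text{ is $y(n)$-smooth}\}.
\]

\subsection*{Previous results}
S\'ark\"ozy \cite{Sa} conjectured that $\F_y$ is totally a-primitive when $y(n)=n^\varepsilon$ with $0<\varepsilon<1$. Elsholtz and Harper \cite{EH} ruled out decompositions into three summands for regularly growing $y$ with $(\log n)^D\le y(n)\le n^\kappa$, where $D$ is a large and $\kappa$ a small absolute constant. For two summands and unbounded $y$, the best result I know is the following \cite[Theorems 1.1 and 1.2]{GHS1}.

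\begin{ghs}
If $y$ is increasing, $y(n)\to\infty$, and $y(n)<2^{-32}\log n$ for large $n$, then $\F_y$ is totally a-primitive and $\F_y+1$ is totally m-primitive.
\end{ghs}

The same authors later showed that $\F_y$ is not totally a-primitive when $n/2<y(n)<n$ \cite{GHS2}. They also treated the integers composed of a fixed finite or thin set of primes \cite{GHS3}.

I know of no proof of the theorem above other than the original one. That proof has three external inputs:
\begin{itemize}
\item the theorem of Beukers and Schlickewei \cite{BS}, which bounds the number of solutions of an $S$-unit equation in two unknowns by $2^{16|S|+16}$;
\item de Bruijn's uniform asymptotic formula \cite{dB} for $\log\Psi(x,z)$, where $\Psi(x,z)$ counts the $z$-smooth integers up to $x$;
\item the prime number theorem.
\end{itemize}
It also splits into two cases according to the size of $y$, and it needs a further argument for products.

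\subsection*{What is new}
We prove the following stronger statement without any of these inputs. There is no case distinction on $y$, and a single argument handles sums and products.

\begin{theorem}\label{main}
Let $y$ be non-decreasing, with $7\le y(n)\le\frac16\log n$ for all large $n$. Then $\F_y$ is totally a-primitive and $\F_y+1$ is totally m-primitive.
\end{theorem}

Section~\ref{proof} contains the whole proof. Section~\ref{extra} is an optional supplement, which uses the prime number theorem to replace $1/6$ by any constant below $1$.

We keep the outline of \cite{GHS1}: two elements of $A$ turn each large element of $B$ into a pair of smooth numbers, and there are too few such pairs. The simplification is that we need not count \emph{all} these pairs, as the $S$-unit theorem does. It suffices to count those up to $x$, and we can afford to lose a factor $\log x$. Such a bound takes a few lines.

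For that bound we sort the pairs by the squarefree part of their product. This idea comes from the work of St\o rmer \cite{St} and Lehmer \cite{Le} on consecutive smooth numbers. Inequality \eqref{gap} below is a direct form of the classical fact that the solutions of a Pell equation grow geometrically, but no theory of Pell equations is used.

\section{Proof of Theorem \ref{main}}\label{proof}

We use the classical inequality \cite[Theorem 415]{HW}
\begin{equation}\label{primorial}
\prod_{p\le z}p\le4^z .
\end{equation}
(It follows by induction, because the product of the primes in $(m+1,2m+1]$ divides $\binom{2m+1}{m}$, which is at most $4^m$.) As usual, $\pi(z)$ is the number of primes up to $z$.

\begin{lemma}[Few smooth pairs]\label{few}
Let $L(t)=\alpha t+\beta$ and $M(t)=\gamma t+\delta$ have integer coefficients, with $\alpha,\gamma\ge1$ and $d=|\alpha\delta-\beta\gamma|\neq0$. For $x,z\ge2$, the number of integers $n\in[0,x]$ for which $L(n)$ and $M(n)$ are both positive and $z$-smooth is $O(2^{\pi(z)}\log x)$. The implied constant depends only on $L$ and $M$.
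\end{lemma}

\begin{proof}
After discarding $O(1)$ values of $n$, we may assume that $L(n),M(n)\ge n/2>0$. Write $L(n)M(n)$ as a squarefree number times a square, and sort the $n$ by this squarefree number. There are at most $2^{\pi(z)}$ classes.

Let $n<m$ lie in the same class, and put $U=L(m)M(n)$ and $V=L(n)M(m)$. Then $UV$ is a perfect square and $|U-V|=d(m-n)\ne0$. Hence
\[
\bigl(\sqrt U-\sqrt V\bigr)^2=U+V-2\sqrt{UV}
\]
is a positive integer, and so is at least $1$. Since $U,V\ge n^2/4$, we get
\begin{equation}\label{gap}
d(m-n)=\bigl|\sqrt U-\sqrt V\bigr|\,\bigl(\sqrt U+\sqrt V\bigr)\ge n .
\end{equation}
Thus $m\ge(1+1/d)\,n$, so each class has $O(\log x)$ members.
\end{proof}

From now on $x$ is a large integer and $s(x)=\pi(y(x))$. Implied constants do not depend on $x$.

\begin{lemma}[Many smooth numbers]\label{many}
If $y$ is as in Theorem~\ref{main}, then
\[
|\F_y\cap[x,2x)|\gg4^{s(x)}(\log x)^3 .
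\]
\end{lemma}

\begin{proof}
Let $P$ be the product of the $s(x)-4$ primes in $(7,y(x)]$. Then $P^3$ has $4^{s(x)-4}$ divisors, and \eqref{primorial} gives $P^3\le64^{y(x)}\le2^{\log x}\le x^{0.7}$. So the integers
\[
3^i5^j7^kq\qquad\text{with}\quad q\mid P^3,\quad i,j,k\in\N_0,\quad 3^i,5^j,7^k\le x^{0.1}
\]
are distinct, odd, $y(x)$-smooth and at most $x$, and there are $\gg4^{s(x)}(\log x)^3$ of them. Multiply each by the power of $2$ that brings it into $[x,2x)$. The resulting integers $n$ are distinct because their odd parts are. They lie in $\F_y$ because $y(n)\ge y(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $A+B\sim\F_y$ with $A,B\subset\N_0$, or that $A\cdot B\sim\F_y+1$ with $A,B\subset\N$, where $|A|,|B|\ge2$. Fix distinct $a_1,a_2\in A$ and put, respectively,
\[
\bigl(L(t),M(t)\bigr)=(t+a_1,\ t+a_2)\qquad\text{or}\qquad(a_1t-1,\ a_2t-1).
\]
Either way $d=|a_1-a_2|\ne0$, and $L(b),M(b)\in\F_y$ for all but finitely many $b\in B$. For $b\le2x$ these values are at most $Cx$, where $C\ge2$ is a fixed integer, so they are $y(Cx)$-smooth. Lemma~\ref{few} gives
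\[
|B\cap[0,2x]|\ll2^{s(Cx)}\log x .
\]
By symmetry the same bound holds for $A$, after enlarging $C$ if necessary.

For large $x$, every element of $\F_y\cap[x,2x)$ has the form $a+b$, respectively $ab-1$, with $a\in A$, $b\in B$ and $a,b\le2x$. Together with Lemma~\ref{many}, this yields
\begin{equation}\label{compare}
4^{s(x)}(\log x)^3\ll|\F_y\cap[x,2x)|\ll4^{s(Cx)}(\log x)^2 .
\end{equation}
Therefore $s(Cx)-s(x)\to\infty$. Summing these differences over $x=1,C,\dots,C^{k-1}$ shows that $s(C^k)/k\to\infty$. But $s(C^k)\le y(C^k)\le k\log C$ for large $k$, a contradiction.
\end{proof}

\begin{remark}
In (2.6) and (3.4) of the arXiv version of \cite{GHS1}, the count $|\F_y\cap[1,N]|$ is replaced by $\Psi(N,y(N))$ in a lower bound. The definition gives only $|\F_y\cap[1,N]|\le\Psi(N,y(N))$, since a member $n$ of $\F_y$ must be $y(n)$-smooth and not merely $y(N)$-smooth. The proof above needs no comparison of these two counts, and it allows $y$ to have large jumps.
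\end{remark}

\section{Supplement: every constant below 1}\label{extra}

\begin{theorem}
Theorem~\ref{main} remains true with $1/6$ replaced by any fixed $c\in(0,1)$.
\end{theorem}

\begin{proof}
Only the count in Lemma~\ref{many} changes. Put $\eta=(1-c)/4$ and $r=s(x)-4$. By the prime number theorem, $\pi(z)\log z\le(1+\eta)z+O(1)$ for $z\ge7$. Since $(1+\eta)c<c+\eta=1-3\eta$, we have $y(x)^r\le x^{1-3\eta}$ for large $x$.

Let $q$ run over the products of at most $r$ factors chosen, with repetition, from the $r$ primes in $(7,y(x)]$. Each such $q$ is at most $x^{1-3\eta}$. As $r+1\le\log x$, the number of these $q$ is
\[
\binom{2r}{r}\gg\frac{4^r}{\sqrt{r+1}}\gg\frac{4^{s(x)}}{\sqrt{\log x}} .
\]
Take the integers $3^i5^j7^kq$ with $3^i,5^j,7^k\le x^\eta$, and multiply them by powers of $2$ as before. This gives
\[
|\F_y\cap[x,2x)|\gg4^{s(x)}(\log x)^{5/2}.
\]
The upper bound in \eqref{compare} is unchanged. Since $5/2>2$, we again get $s(Cx)-s(x)\to\infty$, and the same contradiction follows.
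\end{proof}

\end{document}
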